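# A short proof that complex continued fractions have full dimension spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chousionis, Leykekhman and Urbański proved, with substantial computer assistance, that the complex continued fraction system has full Hausdorff dimension spectrum. We give a short proof by hand. It rests on Euler's continuant identity and on one application of Jensen's inequality to eight neighbouring digits. The proof also shows that every tail of the alphabet has full spectrum. An independent last section gives short proofs of the two general theorems on dimension spectra stated in the introduction of their paper.

## 1. Introduction

Let
$$E=\{m+ni: m,n\in\mathbb Z,\ m\ge1\},\qquad X=\{z\in\mathbb C:|z-\tfrac12|\le\tfrac12\},\qquad \phi_a(z)=\frac1{a+z}\quad(a\in E).$$
Inversion maps the half-plane $\operatorname{Re}z\ge1$ into $X$, so each $\phi_a$ maps $X$ into itself. For $A\subset E$, let $J_A$ be the set of values of the infinite continued fractions
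$$\cfrac1{a_1+\cfrac1{a_2+\cdots}},\qquad a_j\in A.$$
Put $d(A)=\dim_H J_A\in[0,2]$, with $d(\emptyset)=0$.

Call $3m+|n|$ the *height* of the digit $m+ni$. List $E$ as $e_1,e_2,\dots$ in order of nondecreasing height, breaking ties arbitrarily. The first three digits are $1$ and $1\pm i$.

**Theorem 1.** *For every tail $T=\{e_p,e_{p+1},\dots\}$, $p\ge1$,*
$$\{d(A):A\subset T\}=[0,d(T)].$$
*In particular, $\{\dim_H J_A:A\subset E\}=[0,\dim_H J_E]$.*

### Previous results

The analogue for positive integer digits is the Texan conjecture of Hensley and Mauldin–Urbański, proved by Kesseböhmer and Zhu [KZ]. Other alphabets of positive integers are treated in [CLU2] and, by means of transfer operators, in [CLN].

For complex digits, the results of Mauldin and Urbański [MU2] give all values in $[0,1)$. The case $T=E$ of Theorem 1 is due to Chousionis, Leykekhman and Urbański [CLU, Theorem 1.4]. They also treat all sufficiently remote tails, in a different enumeration [CLU, Theorem 7.2]. I know of no other proof of the case $T=E$.

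Their proof compares a digit with the later digits through a distortion constant, which costs a factor $16^t$ at exponent $t$. The required inequality is proved analytically for $m\ge2^9$ or $|n|\ge2^{12}$. It is tested by computer, at four exponents, for the millions of remaining digits. The digits where the test fails are handled by a bootstrapping argument. This uses numerical pressure bounds for four finite subsystems and a numerical lower bound for the dimension of an infinite subsystem.

### What is new

We compare digits in the same position of the same word, which loses no distortion factor (Lemma 2). We then show that a digit is outweighed by eight of its neighbours (Lemma 3). This works up to exponent $2$ for all digits except the first three, and a Fibonacci bound handles those (Lemma 4).

The proof uses no computer, no transfer operators and no estimate of $d(E)$ beyond $d(E)\le2$. Its only external input is the Bowen formula of Mauldin and Urbański, which [CLU] also uses. The conclusion for all tails is the property called *strong full spectrum* in [CLU, Definition 6.1]. It is stronger than what is proved there for this system.

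The greedy choice of digits, and the idea of trading a digit for later ones, come from [MU2] and [KZ, Theorem 2.2]. They parallel Kakeya's argument on subsums of series. For real digits, termwise comparison of continuants and golden-ratio bounds appear in [CLU2]; see also [CLN]. We prove the versions we need.

## 2. Continuants and Bowen's formula

For a word $w=a_1\cdots a_\ell$ over $E$, write $\tilde w$ for its reversal, and put
$$\phi_w=\phi_{a_1}\circ\cdots\circ\phi_{a_\ell},\qquad M_w=M_{a_1}\cdots M_{a_\ell},\qquad M_a=\begin{pmatrix}a&1\\1&0\end{pmatrix}.$$
The *continuant* $q(w)$ is the top left entry of $M_w$. For the empty word, $\phi_w$ and $M_w$ are identities and $q(w)=1$.

Iterating $M_a\binom1z=(a+z)\binom1{\phi_a(z)}$ and $|\phi_a'(z)|=|a+z|^{-2}$ gives
$$M_w\binom10=q(w)\binom1{\phi_w(0)},\qquad |\phi_w'(0)|=|q(w)|^{-2}\le1.$$
Each $M_a$ is symmetric, so the first row of $M_u$ is $q(u)\,(1,\phi_{\tilde u}(0))$. Multiply this row by $M_a$ and then by the first column of $M_v$. The result is Euler's identity
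$$q(uav)=q(u)\,q(v)\,(a+\zeta_{u,v}),\qquad \zeta_{u,v}=\phi_{\tilde u}(0)+\phi_v(0).\tag{1}$$
The point $\zeta_{u,v}$ does not depend on the digit $a$. It lies in the disc
$$\Delta=X+X=\{\zeta:|\zeta-1|\le1\}.$$

For nonempty $A\subset E$ and $t>0$, the *pressure* is
$$P_A(t)=\lim_{\ell\to\infty}\frac1\ell\log\sum_{w\in A^\ell}|q(w)|^{-2t}.$$
It may be $+\infty$, and it is nonincreasing in $t$.

**Bowen's formula** [MU1, Theorem 3.15 and §6]. *For nonempty $A\subset E$,*
$$d(A)=\inf\{t>0:P_A(t)<0\}=\sup\{d(F):F\subset A\text{ finite}\}.\tag{2}$$

This is the general dimension formula for conformal iterated function systems. As in [MU1, §6], it is applied to the uniformly contracting maps $\phi_{ab}$, which have the same limit set and twice the pressure.

In [MU1] the pressure is defined using $\sup_X|\phi_w'|$ in place of $|q(w)|^{-2}$. This makes no difference: we have $|\phi_w'(z)|=|q(w)|^{-2}|1+z\phi_{\tilde w}(0)|^{-2}$, and $\frac34\le|1+zz'|\le2$ for $z,z'\in X$.

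By (2),
$$d(A)<t\ \Longrightarrow\ P_A(t)<0\ \Longrightarrow\ d(A)\le t.\tag{3}$$

## 3. Three lemmas

For a given $t>0$, write
$$S_A(\zeta)=\sum_{a\in A}|a+\zeta|^{-2t},\qquad \zeta\in\Delta.$$

**Lemma 2 (comparison).** *Let $A,B\subset E$ be nonempty and let $c>0$. If $S_A\le cS_B$ on $\Delta$, then $P_A(t)\le P_B(t)+\log c$.*

*Proof.* Fix $\ell$. Let $W_j$ be the sum of $|q(w)|^{-2t}$ over $w\in B^j\times A^{\ell-j}$. By (1), for $1\le j\le\ell$,
$$W_{j-1}=\sum_{u\in B^{j-1}}\ \sum_{v\in A^{\ell-j}}|q(u)q(v)|^{-2t}S_A(\zeta_{u,v}).$$
The same expression with $S_B$ in place of $S_A$ equals $W_j$. Hence $W_{j-1}\le cW_j$, and so $W_0\le c^\ell W_\ell$. Take logarithms, divide by $\ell$ and let $\ell\to\infty$. ∎

Let
$$D=\{i,\ 2i,\ 1+i,\ 1,\ 1-i,\ 1-2i,\ 2,\ 2-i\}.$$
For $e\in E$, put $N(e)=e+D$ if $\operatorname{Im}e\ge0$, and $N(e)=e+\overline D$ otherwise, where the bar is complex conjugation.

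All eight digits of $N(e)$ have greater height than $e=m+ni$. Indeed, the two vertical steps increase $|n|$. The other six increase $3m$ by at least $3$ and change $|n|$ by at most $2$.

**Lemma 3 (eight neighbours).** *We have $S_{\{e\}}\le S_{N(e)}$ on $\Delta$ in each of the following cases:*

*(a) $0<t\le 8/7$ and $e\in E$;*

*(b) $0<t\le2$ and $e\in E\setminus\{1,1\pm i\}$.*

*Proof.* The disc $\Delta$ is invariant under conjugation, so we may assume $e=m+ni$ with $n\ge0$. Let $\zeta\in\Delta$ and $z=e+\zeta$. Since $\sum_{\delta\in D}\delta=8$ and $\sum_{\delta\in D}|\delta|^2=24$,
$$\frac18\sum_{\delta\in D}|z+\delta|^2=|z|^2+2\operatorname{Re}z+3.$$
Write the right-hand side as $\rho|z|^2$. By convexity of $x\mapsto x^{-t}$,
$$\sum_{\delta\in D}|z+\delta|^{-2t}\ge 8\rho^{-t}|z|^{-2t}.$$
It therefore suffices to show that $\rho^t\le8$.

(a) Since $|z|\ge\operatorname{Re}z\ge1$, we have $\rho\le1+2+3=6$. Also $6^{8/7}<8$, because $3^8=6561<8192=2^{13}$.

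(b) Either $m\ge2$, or $m=1$ and $n\ge2$. In both cases $|9e+4|\ge22$; in the second this holds because $13^2+18^2>22^2$. Hence
$$|9z-5|=|(9e+4)+9(\zeta-1)|\ge13.$$
Squaring gives $90\operatorname{Re}z+144\le81|z|^2$, so $2\operatorname{Re}z+3\le\frac95|z|^2$. Thus $\rho\le\frac{14}5$, and $(\frac{14}5)^2<8$. ∎

**Lemma 4 (three digits).** *If $F\subset E$ has one, two or three elements, then $d(F)\le8/7$.*

*Proof.* Suppose that the word $u$ in (1) consists only of $1$'s. Then $\phi_{\tilde u}(0)$ is real, so $\zeta=\zeta_{u,v}$ satisfies $\operatorname{Re}\zeta\ge0$ and $|\operatorname{Im}\zeta|\le\frac12$. Comparing real and imaginary parts gives $|a+\zeta|\ge|1+\zeta|$ for all $a\in E$.

Hence replacing the digits of a word by $1$'s, from left to right, never increases $|q|$. For a word $w$ of length $\ell$, the Fibonacci recursion gives
$$|q(w)|\ge q(1\cdots1)\ge\gamma^{\ell-1},\qquad \gamma=\tfrac{1+\sqrt5}2>\tfrac85.$$
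So $P_F(t)\le\log3-2t\log\gamma$. This is negative at $t=8/7$, since $\gamma^{16}=987\gamma+610>2189>3^7$. Now apply (3). ∎

## 4. Proof of Theorem 1

Clearly $0\le d(A)\le d(T)$ for $A\subset T$. Conversely, fix $t\in[0,d(T)]$.

Go through the digits of $T$ in order. On reaching $e_k$, let $F_k$ consist of $e_k$ and the digits accepted so far. *Accept* $e_k$ if $d(F_k)\le t$, and *reject* it otherwise. The first digit $e_p$ is accepted, since $J_{\{e_p\}}$ is a point. Let $A$ be the set of all accepted digits. By (2), $d(A)\le t$.

Suppose that $d(A)<t$. Then $t>0$ and $A\ne T$, and $P_A(t)<0$ by (3).

*Only finitely many digits are rejected.* Since $|e_k|\to\infty$,
$$\varepsilon_k:=\max_{\zeta\in\Delta}\left|\frac{e_p+\zeta}{e_k+\zeta}\right|^{2t}\longrightarrow0.$$
As $F_k\subset A\cup\{e_k\}$ and $e_p\in A$, we have $S_{F_k}\le(1+\varepsilon_k)S_A$. By Lemma 2, $P_{F_k}(t)<0$ for all large $k$. For these $k$, the digit $e_k$ is accepted, by (3).

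*So there is a last rejected digit $e_k$.* It satisfies $t<d(F_k)\le2$. If $k\le3$, then $t<8/7$ by Lemma 4. If $k>3$, then $e_k\notin\{1,1\pm i\}$. In either case Lemma 3 applies to $e_k$.

The digits of $N(e_k)$ come after $e_k$, so they were all accepted and none of them lies in $F_k$. Therefore
$$S_{F_k}\le S_{F_k\setminus\{e_k\}}+S_{N(e_k)}\le S_A\qquad\text{on }\Delta.$$
Lemma 2 gives $P_{F_k}(t)\le P_A(t)<0$, so $d(F_k)\le t$. This contradicts the rejection of $e_k$. Hence $d(A)=t$. ∎

**Remark.** The same argument proves the original Texan conjecture. For digits $1,2,3,\dots$, only $\zeta\in[0,2]$ and $t\le1$ occur. A rejected digit $e$ is at least $2$, so $z=e+\zeta\ge2$. Lemmas 3 and 4 are then replaced by the single line
$$\sum_{j\ge1}\Big(\frac z{z+j}\Big)^{2t}\ge\sum_{j\ge1}\frac{z^2}{(z+j)^2}\ge\frac{z^2}{z+1}>1.$$

## 5. The general theorems

This section is not needed for Theorem 1. It reproves the other two theorems stated in the introduction of [CLU]. One geometric series replaces the combinatorial pressure estimates of [CLU, §2].

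Consider a finitely irreducible conformal graph directed Markov system, Euclidean or Carnot, with a countably infinite alphabet $I$; see [MU3, CTU]. Finite irreducibility means that there is a finite set $\Lambda$ of words such that, for all $a,b\in I$, the word $a\lambda b$ is admissible for some $\lambda\in\Lambda$. Fix such a $\Lambda$, and let $L$ be the set of letters occurring in it. Every alphabet $A$ with $L\subset A\subset I$ is then finitely irreducible.

Again write $d(A)$ for the Hausdorff dimension of the limit set of the subsystem $A$. Put
$$DS_L=\{d(A):L\subset A\subset I\},\qquad \theta_3=\inf\{d(C):C\subset I\text{ cofinite and finitely irreducible}\}.$$

**Theorem 5** ([CLU, §4]). *The set $DS_L$ is compact and perfect, and it contains every $t$ with $d(L)\le t\le\theta_3$.*

Varying $\Lambda$ shows that the dimension spectrum contains $(h_0,\theta_3]$, where $h_0=\inf_\Lambda d(L)$. This gives [CLU, Theorem 1.1]. For an iterated function system we may take $\Lambda$ to consist of the empty word. Then $L=\emptyset$ and the whole spectrum is compact and perfect, which is [CLU, Theorem 1.2].

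For an admissible word $w$, put $r(w)=\|D\phi_w\|_\infty$, with $r=1$ on the empty word. Let $G_A(t)$ be the sum of $r(w)^t$ over all admissible words over $A$, including the empty word. We use three standard facts [MU3, Chapter 4; CTU].

- **(G1)** There is $K\ge1$ such that $K^{-1}r(u)r(v)\le r(uv)\le r(u)r(v)$ whenever $uv$ is admissible.
- **(G2)** For each $\varepsilon>0$, only finitely many letters $a$ have $r(a)>\varepsilon$.
- **(G3)** If $A$ is finitely irreducible, then
$$d(A)=\inf\{t>0:G_A(t)<\infty\}=\sup\{d(F):F\subset A\text{ finite}\}.$$

Fact (G3) is Bowen's formula, since for such $A$ the series $G_A(t)$ converges exactly when the pressure is negative.

**Lemma 6.** *Let $L\subset A\subset I$, $B\subset I$ and $t>d(A)$. Put $\beta=\sum_{b\in B}r(b)^t$. If $\beta<1/G_A(t)$, then $d(A\cup B)\le t$. In particular, $d(A\cup\{b\})\le t$ for all but finitely many $b\in I$.*

*Proof.* By (G3), $G_A(t)$ is finite. Every admissible word over $A\cup B$ has the form $u_0b_1u_1\cdots b_ku_k$, where $b_j\in B$ and the $u_j$ are admissible, possibly empty, words over $A$. By (G1),
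$$G_{A\cup B}(t)\le\sum_{k\ge0}G_A(t)^{k+1}\beta^k<\infty.$$
Apply (G3). The last assertion follows from (G2). ∎

*Proof of Theorem 5.*

**The interval.** Let $d(L)\le t\le\theta_3$. Start with $L$ and go through the other letters in some enumeration, accepting a letter whenever the dimension stays at most $t$. The resulting set $A$ has $d(A)\le t$, by (G3). If $d(A)<t$, then Lemma 6 shows that all but finitely many letters were accepted. This gives $d(A)\ge\theta_3\ge t$, a contradiction.

**Compactness.** The set $DS_L$ is bounded. Suppose that $L\subset A_n$ and $d(A_n)\to\alpha$. Then $\alpha\ge d(L)$, so by the previous step we may assume $\alpha>\theta_3$. Pass to a subsequence along which the indicator functions of the $A_n$ converge pointwise, to that of a set $A\supset L$. Each finite subset of $A$ eventually lies in $A_n$, so $d(A)\le\alpha$.

Suppose that $d(A)<\alpha$, and choose $t$ with $\max\{d(A),\theta_3\}<t<\alpha$. Some cofinite $C$ has $G_C(t)<\infty$, so $\sum_{a\in I}r(a)^t<\infty$. By dominated convergence, $\sum_{a\in A_n\setminus A}r(a)^t\to0$. Lemma 6 now gives $d(A_n)\le t<\alpha$ for all large $n$, a contradiction. Hence $\alpha=d(A)\in DS_L$.

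**Strict monotonicity.** Let $F\supset L$ be finite and nonempty, and let $a\in I\setminus F$. We show that $d(F\cup\{a\})>d(F)$, by the usual divergence argument for Poincaré series.

Let $Y_\ell(s)$ be the part of $G_F(s)$ coming from words of length $\ell$. Then $Y_\ell(d(F))\ge1$ for every $\ell$. If $d(F)=0$, this holds because $F$ has admissible words of every length. If $d(F)>0$, failure would give $Y_\ell(s)<1$ for some $0<s<d(F)$, by continuity. Then (G1) would give $G_F(s)<\infty$, contrary to (G3). It follows that $G_F(s)\to\infty$ as $s\downarrow d(F)$.

For each nonempty admissible word $u$ over $F$, choose $\lambda,\lambda'\in\Lambda$ such that $a\lambda u\lambda'a$ is admissible, and call $w=a\lambda u\lambda'$ a *block*. Each block arises from at most $|\Lambda|^2$ words $u$. By (G1), $r(w)\ge c\,r(u)$ with $c>0$ independent of $u$. Hence, for some $s>d(F)$,
$$\sigma:=\sum_{\text{blocks }w}\big(r(w)/K\big)^s\ \ge\ |\Lambda|^{-2}(c/K)^s\big(G_F(s)-1\big)\ \ge\ 1.$$
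Concatenations of blocks are admissible. Distinct sequences of blocks give distinct words, because $a$ occurs exactly at the start of each block. By (G1), $G_{F\cup\{a\}}(s)\ge\sum_{k\ge1}\sigma^k=\infty$. So $d(F\cup\{a\})\ge s>d(F)$.

**No isolated points.** Let $L\subset A\subset I$. We may assume $A\ne\emptyset$, since a single letter also gives dimension $0$.

If $A$ is finite, the values $d(A\cup\{a\})$, $a\notin A$, exceed $d(A)$. By Lemma 6 they come arbitrarily close to it.

If $A$ is infinite, exhaust it by a strictly increasing sequence of nonempty finite sets containing $L$. Their dimensions increase strictly, and they converge to $d(A)$ by (G3).

In both cases $d(A)$ is not isolated in $DS_L$. ∎
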